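\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Do's bounds on bipartite subgraphs\\ of point-hyperplane incidence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many incidences between $m$ points and $n$ hyperplanes in $\R^d$ force a large $K_{r,s}$ in the incidence graph. For $d=4,5$, Do determined how large $rs$ must be, up to logarithmic factors. We give a short proof of these bounds from the Szemer\'edi--Trotter theorem alone. The proof treats both dimensions at once and loses no logarithm. In every higher dimension it improves the exponent of Apfelbaum and Sharir by one.
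\end{abstract}

\section{Introduction}

Let $P$ consist of $m$ points and $Q$ of $n$ hyperplanes in $\R^d$. Joining each point to the hyperplanes through it produces a bipartite graph $G(P,Q)$, the \emph{incidence graph}. Apfelbaum and Sharir \cite{AS} showed that excluding a fixed $K_{r,s}$ limits the number of edges to $O((mn)^{d/(d+1)}+m+n)$. A graph with far more edges should therefore contain a large complete bipartite subgraph, and the following quantity measures how large.

\begin{definition}
Write $rs(P,Q)$ for the largest product $rs$ with $K_{r,s}\subset G(P,Q)$. Write $rs_d(m,n,I)$ for the smallest value of $rs(P,Q)$ among sets of $m$ points and $n$ hyperplanes in $\R^d$ that have $I$ incidences.
\end{definition}

In the range $I=\Omega_d\big(mn^{1-\frac1{d-1}}+nm^{1-\frac1{d-1}}\big)$, the results of \cite{AS} give
\begin{equation}\label{eq:AS}
\Omega_d\left(\Big(\frac I{mn}\Big)^{d-1}mn\right)\le rs_d(m,n,I)\le O_d\left(\Big(\frac I{mn}\Big)^{\frac{d+1}2}mn\right).
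\end{equation}
The two exponents agree for $d=3$. Milojevi\'c, Sudakov and Tomon \cite{MST} showed that $d-1$ is the right exponent if arbitrary fields are allowed. Over the reals, Do \cite{Do} proved that the upper bound is the truth for $d=4$ and $d=5$, up to factors of $(\log mn)^{4}$ and $(\log mn)^{10}$ respectively. We prove Do's two theorems under the same hypotheses and without these factors.

\begin{theorem}\label{thm:45}
There are positive constants $C_4,C_4',C_5,C_5'$ such that
\begin{align*}
rs_4(m,n,I)&\ge C_4'\Big(\frac I{mn}\Big)^{5/2}mn &&\text{whenever } I\ge C_4(mn^{2/3}+nm^{3/5}),\\
rs_5(m,n,I)&\ge C_5'\Big(\frac I{mn}\Big)^{3}mn &&\text{whenever } I\ge C_5(mn^{3/4}+nm^{2/3}).
\end{align*}
\end{theorem}

These are the first two cases of a single statement, which is no harder to prove.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $\gamma=\max\{\frac{d+1}2,\,d-2\}$. There are positive constants $C_d,C_d'$ such that
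\[
rs_d(m,n,I)\ge C_d'\Big(\frac I{mn}\Big)^{\gamma}mn\qquad\text{whenever } I\ge C_d\big(mn^{1-\frac1{d-1}}+nm^{1-\frac1\gamma}\big).
\]
\end{theorem}

From \cite{Do}, which builds on \cite{AS}, we keep the idea of replacing a degenerate hyperplane by a rich subflat, working alternately in the primal and in the dual. Different hyperplanes can be replaced by the same subflat. In \cite{Do} the resulting multiplicities are evened out by dyadic pigeonholing, each layer has its own calculation, and the incidence theorem of Elekes and T\'oth \cite{ET} is imported as the main tool. Here we keep the multiplicities as weights, which has two benefits. First, every layer becomes an application of one lemma, with no pigeonholing. Second, weighted sets can be projected from one of their own points, so the Elekes--T\'oth bound that we need follows from a short induction.

We prove that bound in Section~\ref{sec:nondeg} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. A closing remark locates the gap that remains for $d\ge6$.

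\section{Weighted incidences with nondegenerate hyperplanes}\label{sec:nondeg}

We work in real projective space $\PP^e$, and a \emph{flat} is a projective subspace. A \emph{weighted set} $\mu$ of points is a finite set in which each point $p$ has a weight $\mu(p)>0$. We write $\mu(X)$ for the total weight of the points lying in $X$, and $\|\mu\|$ for the largest weight of a single point. Weighted sets of hyperplanes are defined in the same way.

The following is the only result that we use without proof. It is usually stated in $\R^2$, and a generic projection gives the form below.

\begin{theorem}[Szemer\'edi--Trotter \cite{ST}]\label{thm:ST}
There is an absolute constant $A\ge1$ such that $u$ points and $v$ lines in $\PP^e$ have at most $A(u^{2/3}v^{2/3}+u+v)$ incidences.
\end{theorem}

Put $K=27A^3$. We need two standard consequences. The first is a weighted Szemer\'edi--Trotter bound, as in \cite{IRT}. The second is the count of pairs behind Beck's theorem \cite{Beck}.

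\begin{lemma}\label{lem:lines}
Let $\mu$ be a weighted set of points with total weight $M$ and $\|\mu\|\le a$. Let $\cL$ be a finite set of lines.
\begin{enumerate}
\item[(i)] If $\mu(\ell)\ge t\ge Ka$ for all $\ell\in\cL$, then $\sum_{\ell\in\cL}\mu(\ell)\le K(M+aM^2/t^2)$.
\item[(ii)] If $32Ka\le\mu(\ell)\le M/(16K)$ for all $\ell\in\cL$, then $\sum_{\ell\in\cL}\mu(\ell)^2\le M^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call the sum $S$, so that $|\cL|\le S/t$. Keep each point $p$ with probability $\mu(p)/a$. In expectation we keep $M/a$ points, and they have $S/a$ incidences with $\cL$. Theorem~\ref{thm:ST} and the concavity of $u^{2/3}$ give
\[
S\le Aa^{1/3}M^{2/3}(S/t)^{2/3}+AM+AaS/t .
\]
The last term is at most $S/3$, so one of the other two is at least $S/3$. Hence $S\le KaM^2/t^2$ or $S\le 3AM$.

(ii) Let $S(t)$ be the sum of $\mu(\ell)$ over the lines of $\cL$ with $\mu(\ell)\ge t$. Applying (i) with threshold $\max\{t,32Ka\}$, we get
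\[
\sum_{\ell\in\cL}\mu(\ell)^2=\int_0^{M/(16K)}S(t)\,dt
\le\frac{M^2}{16}+KaM^2\int_0^\infty\frac{dt}{\max\{t,32Ka\}^2}=\frac{M^2}8.\qedhere
\]
\end{proof}

A hyperplane $H$ is \emph{$\beta$-nondegenerate} for $\mu$ if $\mu(F)\le\beta\mu(H)$ for every flat $F\subsetneq H$. With equal weights, the next bound is due to Elekes and T\'oth \cite{ET}, whose proof also relies on Beck's theorem. Projection is a familiar device in this setting; for instance, Lund \cite{Lund} uses it, together with multisets, to extend their bound to all $\beta<1$.

\begin{proposition}\label{prop:ET}
For each $e\ge2$ there are constants $\beta_e,B_e>0$ with the following property. Let $\mu$ be a weighted set of points in $\PP^e$ with total weight at most $1$ and $\|\mu\|\le a$, and let $t\ge B_ea$. If $\cH$ is a finite set of $\beta_e$-nondegenerate hyperplanes, each with $\mu(H)\ge t$, then
\[
\sum_{H\in\cH}\mu(H)\le B_e\Big(1+\frac a{t^2}\Big)t^{2-e}.
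\]
\end{proposition}

\begin{proof}
For $e=2$ this is Lemma~\ref{lem:lines}(i), with $B_2=K$ and $\beta_2=1/(16K)$. For $e\ge3$ we use induction, with
\[
L=32K,\qquad \beta_e=\beta_{e-1}/2,\qquad B_e=2^{e+1}LB_{e-1}.
\]
Call a line $\ell$ \emph{heavy} if $\mu(\ell)\ge La$. A heavy line contains at least two points of $\mu$, so there are finitely many.

Let $p$ be a point of $\mu$. The lines through $p$ form a copy of $\PP^{e-1}$. Its flats are the sets $F/p=\{\ell:p\in\ell\subset F\}$, where $F$ is a flat through $p$. Define a weighted set $\mu_p$ in this space by discarding the heavy lines and giving every other line $\ell$ the weight $\mu(\ell\setminus\{p\})$. Then $\mu_p$ has total weight at most $1$, and
\[
\|\mu_p\|\le La,\qquad \mu_p(F/p)\le\mu(F).
\]

Fix $H\in\cH$ and put $M=\mu(H)$. For $p\in H$, the difference $M-\mu_p(H/p)$ is the weight of the points $q\in H$ such that $q=p$ or the line $pq$ is heavy. By nondegeneracy, every line in $H$ has weight at most $M/(16K)$. So Lemma~\ref{lem:lines}(ii), applied to the points in $H$, and the inequality $a\le M/8$ give
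\[
\sum_{p\in H}\mu(p)\big(M-\mu_p(H/p)\big)\le aM+\sum_{\text{heavy }\ell\subset H}\mu(\ell)^2\le\frac{M^2}4 .
\]
Say that $p\in H$ is \emph{good for $H$} if $\mu_p(H/p)\ge M/2$. By Markov's inequality, the good points have total weight at least $M/2$. Therefore
\begin{equation}\label{eq:good}
\sum_{p\text{ good for }H}\mu(p)\,\mu_p(H/p)\ge\frac{M^2}4\ge\frac t4\,\mu(H).
\end{equation}

If $p$ is good for $H$, then $\mu_p(H/p)\ge t/2\ge B_{e-1}La$. Moreover, $H/p$ is $\beta_{e-1}$-nondegenerate for $\mu_p$, because a flat $F$ with $p\in F\subsetneq H$ satisfies $\mu_p(F/p)\le\beta_eM\le\beta_{e-1}\mu_p(H/p)$. We may thus sum \eqref{eq:good} over $\cH$ and apply the induction hypothesis to each $\mu_p$:
\[
\frac t4\sum_{H\in\cH}\mu(H)\le\sum_p\mu(p)\sum_{H:\ p\text{ good for }H}\mu_p(H/p)
\le B_{e-1}\Big(1+\frac{4La}{t^2}\Big)\Big(\frac t2\Big)^{3-e}.
\]
By the choice of $B_e$, this implies the stated bound.
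\end{proof}

\section{Proof in dimension four and above}\label{sec:proof}

The plan is as follows. When all weights are small, Proposition~\ref{prop:ET} lets us discard the nondegenerate hyperplanes. Each remaining hyperplane has a fixed share of its weight on a flat of codimension two, and a generic projection turns these flats into hyperplanes one dimension lower. Some of them may merge, but a merged hyperplane of large weight would form a large complete bipartite graph with its own points. So the weights stay small, and we can dualize and repeat. We end on a line, where small weights allow only few incidences.

A \emph{configuration} $(\mu,\nu)$ in $\PP^e$ consists of a weighted set $\mu$ of points and a weighted set $\nu$ of hyperplanes, each of total weight at most $1$. Define
\[
I(\mu,\nu)=\sum_H\nu(H)\mu(H),\qquad rs(\mu,\nu)=\max\mu(X)\nu(Y).
\]
The maximum is over sets $X$ of points and $Y$ of hyperplanes such that every point of $X$ lies on every hyperplane of $Y$. Projective duality exchanges $\mu$ with $\nu$ and preserves both quantities.

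\begin{lemma}\label{lem:drop}
Let $e\ge2$, and let $c>0$ be sufficiently small in terms of $e$. Suppose that a configuration in $\PP^e$ has $I(\mu,\nu)\ge\eps>0$, $rs(\mu,\nu)\le\delta$, $\|\mu\|\le a$ and $\|\nu\|\le b$, where
\begin{equation}\label{eq:small}
a\le c\eps,\qquad b\le c\eps^{e-1},\qquad ab\le c\eps^{e+1}.
\end{equation}
Then there is a configuration $(\mu',\nu')$ in $\PP^{e-1}$ with
\[
I(\mu',\nu')\ge c\eps,\qquad rs(\mu',\nu')\le\delta,\qquad \|\mu'\|\le\frac\delta{c\eps},\qquad\|\nu'\|\le a .
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_e$, and assume $c\le\min\{\beta/4,\ 4^{-e-2}/B_e\}$.

\medskip\noindent\textbf{Step 1: Discard.}
Remove the hyperplanes with $\mu(H)<\eps/4$. This lowers $I(\mu,\nu)$ by at most $\eps/4$. Next remove the $\beta$-nondegenerate hyperplanes. By Proposition~\ref{prop:ET} with $t=\eps/4\ge B_ea$, and by \eqref{eq:small}, this costs at most
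\[
bB_e\Big(1+\frac{16a}{\eps^2}\Big)\Big(\frac\eps4\Big)^{2-e}\le17\cdot4^{e-2}B_e\,c\eps\le\frac\eps4 .
\]
Each remaining hyperplane $H$ contains an $(e-2)$-flat $F_H$ with $\mu(F_H)\ge\beta\mu(H)$. Hence
\begin{equation}\label{eq:FH}
\mu(F_H)\ge\beta\eps/4\ge c\eps\qquad\text{and}\qquad\sum_H\nu(H)\mu(F_H)\ge\beta\eps/2\ge c\eps .
\end{equation}

\medskip\noindent\textbf{Step 2: Project.}
Consider the flats spanned by two points of $\mu$, or by one $F_H$ and one point of $\mu$. These are finitely many proper flats, so we can choose a point $o$ outside all of them. The projection $\pi$ from $o$ to $\PP^{e-1}$ is injective on the points of $\mu$, and it maps each $F_H$ to a hyperplane. For a point $p$ of $\mu$, we have $\pi(p)\in\pi(F_H)$ only if $p\in F_H$, since otherwise $o$ would lie in the span of $F_H$ and $p$.

Give $\pi(p)$ the weight $\mu(p)$. Give each hyperplane $G$ of $\PP^{e-1}$ the total $\nu$-weight of the $H$ with $\pi(F_H)=G$. The resulting configuration $(\tilde\mu,\tilde\nu)$ has $\|\tilde\mu\|\le a$, and $I(\tilde\mu,\tilde\nu)\ge c\eps$ by \eqref{eq:FH}. Since $\pi(p)\in\pi(F_H)$ implies $p\in H$, every complete bipartite subgraph lifts to one of $(\mu,\nu)$ with the same two weights. So $rs(\tilde\mu,\tilde\nu)\le\delta$.

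\medskip\noindent\textbf{Step 3: Dualize.}
A single hyperplane $G$ of $\tilde\nu$ and the points on it form a complete bipartite graph, so $\tilde\mu(G)\tilde\nu(G)\le\delta$. Also $\tilde\mu(G)\ge c\eps$ by \eqref{eq:FH}. Thus $\|\tilde\nu\|\le\delta/(c\eps)$, and the dual of $(\tilde\mu,\tilde\nu)$ is the required configuration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c<1$ so that Lemma~\ref{lem:drop} holds for $e=2,\dots,d$, and take $C_d=c^{-d-1}$. Let $P$ and $Q$ be sets of $m$ points and $n$ hyperplanes with $I$ incidences. Put
\[
\eps=\frac I{mn}\le1,\qquad\theta=c^d\eps,\qquad\delta=c\theta^\gamma .
\]
The hypothesis on $I$ gives $1/m\le c\theta^\gamma$ and $1/n\le c\theta^{d-1}$. We show that $rs(P,Q)>\delta mn$, which is the theorem with $C_d'=c^{d\gamma+1}$.

Suppose not. Weight each point by $1/m$ and each hyperplane by $1/n$. This gives a configuration in $\PP^d$ with $I(\mu,\nu)=\eps$ and $rs(\mu,\nu)\le\delta$. Say that a configuration in $\PP^e$, where $1\le e\le d$, has \emph{type} $(x,y)$ if
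\[
I(\mu,\nu)\ge c^{d-e}\eps,\qquad rs(\mu,\nu)\le\delta,\qquad\|\mu\|\le c\theta^x,\qquad\|\nu\|\le c\theta^y .
\]
Since $\theta\le c^{d-e}\eps\le1$, Lemma~\ref{lem:drop} applies to such a configuration, with $c^{d-e}\eps$ in place of $\eps$, provided that $e\ge2$ and
\begin{equation}\label{eq:xy}
x\ge1,\qquad y\ge e-1,\qquad x+y\ge e+1 .
\end{equation}
Its output in $\PP^{e-1}$ has type $(\gamma-1,x)$, because $\delta/(c^{d-e+1}\eps)\le\delta/\theta=c\theta^{\gamma-1}$. Starting from our configuration, the successive types are
\[
(\gamma,\,d-1)\ \text{ for }e=d,\qquad(\gamma-1,\,\gamma)\ \text{ for }e=d-1,\qquad(\gamma-1,\,\gamma-1)\ \text{ for }e\le d-2 .
\]
Each of them satisfies \eqref{eq:xy}, as $\gamma\ge2$, $\gamma\ge d-2$ and $2\gamma\ge d+1$. So we reach a configuration of type $(\gamma-1,\gamma-1)$ in $\PP^1$. There a hyperplane is a single point, and hence
\[
\theta\le I(\mu,\nu)\le\|\mu\|\le c\theta^{\gamma-1}<\theta ,
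\]
a contradiction.
\end{proof}

\begin{remark}
The exponent $\frac{d+1}2$ of the upper bound in \eqref{eq:AS} is exactly what the condition $x+y\ge e+1$ asks for. The other requirement, $\gamma\ge d-2$, comes from the condition $y\ge e-1$, and so from the term $B_et^{2-e}$ in Proposition~\ref{prop:ET}. It costs nothing for $d\le5$. For $d\ge6$ it leaves the true exponent undetermined between $\frac{d+1}2$ and $d-2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AS}
R.~Apfelbaum and M.~Sharir.
\newblock Large complete bipartite subgraphs in incidence graphs of points and hyperplanes.
\newblock {\em SIAM Journal on Discrete Mathematics}, 21(3):707--725, 2007.

\bibitem{Beck}
J.~Beck.
\newblock On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry.
\newblock {\em Combinatorica}, 3(3--4):281--297, 1983.

\bibitem{Do}
T.~Do.
\newblock The largest complete bipartite subgraph in point-hyperplane incidence graphs.
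\newblock {\em Electronic Journal of Combinatorics}, 27(1):P1.12, 2020. Preprint version: arXiv:1810.01551.

\bibitem{ET}
G.~Elekes and C.~D. T\'oth.
\newblock Incidences of not-too-degenerate hyperplanes.
\newblock In {\em Proceedings of the 21st Annual Symposium on Computational Geometry}, pages 16--21. ACM, 2005.

\bibitem{IRT}
A.~Iosevich, M.~Rudnev, and V.~Ten.
\newblock On combinatorial complexity of convex sequences.
\newblock {\em arXiv:math/0311297}, 2003.

\bibitem{Lund}
B.~Lund.
\newblock Two theorems on point-flat incidences.
\newblock {\em arXiv:1708.00039}, 2017.

\bibitem{MST}
A.~Milojevi\'c, B.~Sudakov, and I.~Tomon.
\newblock Incidence bounds via extremal graph theory.
\newblock {\em arXiv:2401.06670}, 2024.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter.
\newblock Extremal problems in discrete geometry.
\newblock {\em Combinatorica}, 3(3--4):381--392, 1983.

\end{thebibliography}
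\end{document}
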